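\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A short proof of concavity and uniqueness in the stationary Kuramoto mean field game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The stationary equilibria of the Kuramoto mean field game correspond to the fixed points of a scalar self-consistency map. Confirming a conjecture of Carmona, Cormier, and Soner, Munoz proved that this map is strictly concave, so that the synchronized equilibria form, modulo rotations, a single smooth branch issuing from the uniform distribution. We give a short proof of the full theorem. An integration by parts reduces the sign of the second derivative to the monotonicity of one quotient, and this monotonicity follows from an elementary comparison with the sine function. No symmetrization or change of variables is needed, and the argument also covers the ergodic game.
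\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A mean field game (MFG) models a large population in which each agent optimizes against the statistical distribution of the rest~\cite{LL,HMC}. When the agents are rewarded for imitating one another, there can be many equilibria, and the problem is to classify them. A basic example is the Kuramoto MFG of Carmona, Cormier, and Soner~\cite{CCS}. Building on~\cite{YMMS}, it replaces the prescribed dynamics of Kuramoto's oscillators~\cite{Kuramoto} by optimal control.

In this game, an oscillator has a phase $X_t\in\T:=\mathbb R/2\pi\mathbb Z$ with $dX_t=\alpha_t\,dt+\sigma\,dB_t$, where $B$ is a Brownian motion. Facing a population with law $\mu$, it selects the control $\alpha$ that minimizes
\[
\mathbb E\int_0^\infty e^{-\beta t}\Bigl(\kappa\int_\T\bigl(1-\cos(X_t-s)\bigr)\,\mu(ds)+\tfrac12\alpha_t^2\Bigr)dt .
\]
The positive constants $\beta,\sigma,\kappa$ measure discounting, noise, and interaction. The law $\mu$ is a \emph{stationary equilibrium} if it is invariant for the optimally controlled phase, and it is \emph{synchronized} if, in addition, it is not uniform.

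These equilibria are described by one scalar equation. For $\gamma\geq0$, let $\phi^\gamma$ solve the Hamilton--Jacobi--Bellman equation
\begin{equation}\label{eq:HJB-intro}
\beta\phi^\gamma-\frac{\sigma^2}{2}\phi^\gamma_{xx}+\tfrac12(\phi^\gamma_x)^2=-\gamma\cos x,\qquad x\in\T,
\end{equation}
and let $\mu^\gamma$ be the probability measure with density proportional to $\exp(-2\phi^\gamma/\sigma^2)$. Define the \emph{self-consistency map} and the critical parameter by
\begin{equation}\label{eq:F}
F_\kappa(\gamma):=\kappa\int_\T\cos x\,\mu^\gamma(dx),\qquad \kappa_c:=\beta\sigma^2+\frac{\sigma^4}{2}.
\end{equation}
By~\cite[Prop.~6.4]{CCS}, the synchronized stationary equilibria are exactly the rotations of the measures $\mu^\gamma$ for which
\begin{equation}\label{eq:fixed-point}
\gamma>0,\qquad F_\kappa(\gamma)=\gamma .
\end{equation}

Carmona, Cormier, and Soner showed that~\eqref{eq:fixed-point} has a solution when $\kappa>\kappa_c$, and conjectured that $F_\kappa$ is concave~\cite[Rem.~7.4]{CCS}. For the ergodic version of the game, Cesaroni and Cirant~\cite{CC} obtained uniqueness at large $\kappa$. For $\kappa<\kappa_c$, H\"ofer~\cite{Hofer} showed that all time-dependent equilibria approach the uniform law. The conjecture was then settled by Munoz~\cite[Thm.~1.1]{Munoz}, in the following form.

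\begin{theorem}\label{thm:main}
For all $\beta,\sigma,\kappa>0$, and with the notation~\eqref{eq:F}:
\begin{enumerate}
\item[\textup{(i)}] $F_\kappa$ is strictly concave on $[0,\infty)$. In fact, $F_\kappa''<0$ on $(0,\infty)$.
\item[\textup{(ii)}] A synchronized stationary equilibrium exists if and only if $\kappa>\kappa_c$, and it is then unique up to rotation. Let $\mu_\kappa$ be its representative of the form $\mu^\gamma$. The density of $\mu_\kappa$ is a smooth $C^\infty(\T)$-valued function of $\kappa\in(\kappa_c,\infty)$, and it tends to $1/(2\pi)$ in $C^\infty(\T)$ as $\kappa\downarrow\kappa_c$.
\end{enumerate}
\end{theorem}

Our purpose is to give a simpler proof. The only earlier proof that we know of is that of~\cite{Munoz}. It expresses $F_\kappa''$ through two moments, establishes shape estimates for the optimal feedback, and then treats each moment by its own method. The first moment is folded about $\pi/2$. The second requires a nonlinear change of variables, a skewness inequality for monotone densities, and two barrier arguments showing that the transformed density is monotone. We replace this entire analysis of the moments \cite[Secs.~4.1--4.2]{Munoz} by an integration by parts and one further shape estimate. The shape estimates themselves also become shorter: the three that concern quotients by $\sin x$ are all instances of one elementary lemma.

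Several ingredients are due to Munoz: the rescaling below, the two-moment formula~\eqref{eq:moments}, the idea of dividing by $\sin x$ and using the corresponding Wronskian, the conclusions of Lemma~\ref{lem:u-shape}, and the monotonicity of $z/\sin x$ and $fz/\sin x$ in Lemma~\ref{lem:quotient}. We prove all of these here, and invoke no result of~\cite{Munoz}. The new ingredients are the use of the function $G$ in~\eqref{eq:uzG}, the identity~\eqref{eq:key}, and the monotonicity of $z/G$. From~\cite{CCS} we take only the characterization~\eqref{eq:fixed-point} and the classical unique solvability of~\eqref{eq:HJB-intro}.

\subsection{Overview of the proof}\label{subsec:overview}

Put $\lambda:=2\beta/\sigma^2$, $\zeta:=4\gamma/\sigma^4$, and $v:=2\phi^\gamma/\sigma^2$. Then~\eqref{eq:HJB-intro} reads
\begin{equation}\label{eq:HJB}
-v_{xx}+\lambda v+\tfrac12v_x^2=-\zeta\cos x,\qquad x\in\T.
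\end{equation}
Since $v$ is even, we work on $[0,\pi]$ and normalize the density there:
\begin{equation}\label{eq:fA}
f:=\frac{e^{-v}}{\int_0^\pi e^{-v}\,dx},\qquad A(\zeta):=\int_0^\pi f\cos x\,dx .
\end{equation}
Thus $\mu^\gamma$ has density $f/2$ on $\T$, and $F_\kappa(\gamma)=\kappa A(4\gamma/\sigma^4)$. The goal is to show that $A''(\zeta)<0$ for $\zeta>0$.

We compare how the feedback and the distribution function respond to a change in $\zeta$. Let
\begin{equation}\label{eq:uzG}
u:=v_x,\qquad z:=\partial_\zeta u,\qquad G(x):=\partial_\zeta\int_0^xf(s)\,ds .
\end{equation}
These functions vanish at $0$ and $\pi$, and we will see that they are positive in between when $\zeta>0$. The proof rests on the identity
\begin{equation}\label{eq:key}
A''(\zeta)=-\int_0^\pi G^3\,\Bigl(R^2+\frac{2\lambda}{3}\,\frac Rf\Bigr)_x\,dx,\qquad R:=\frac zG .
\end{equation}
As $f$ is decreasing, it is enough to know that $R$ is nondecreasing.

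At $\zeta=0$, both $z$ and $G$ are multiples of $\sin x$, and $R$ is constant. For $\zeta>0$, they solve linear equations whose first-order terms have opposite signs, and they move away from the sine in opposite directions: $z/\sin x$ is nondecreasing, while $G/\sin x$ is nonincreasing. We prove this in Section~\ref{sec:shape} and deduce the theorem in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:setup}

Throughout, $\lambda>0$ is fixed, and
\[
\mathcal Lh:=-h_{xx}+uh_x+\lambda h
\]
denotes the linearization of~\eqref{eq:HJB}. We begin with the standard facts that justify differentiating in $\zeta$.

\begin{proposition}[Smooth dependence]\label{prop:smooth}
For each $\zeta\in\mathbb R$, equation~\eqref{eq:HJB} has exactly one classical solution $v$. It is even, and $\zeta\mapsto v$ is a smooth map into $C^k(\T)$ for every $k$.
\end{proposition}
\begin{proof}
By~\cite[Lem.~6.3]{CCS}, equation~\eqref{eq:HJB-intro} with any even $C^1$ right-hand side has a unique solution in $C^2(\T)$, and this solution is even. Expressing $v_{xx}$ from the equation shows that $v\in C^\infty(\T)$. The operator $\mathcal L\colon C^{k+2}(\T)\to C^k(\T)$ is a compact perturbation of the isomorphism $-\partial_{xx}+\lambda$, and it is injective by the maximum principle. It is therefore invertible. The implicit function theorem and uniqueness give the smooth dependence.
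\end{proof}

In particular, $u$, $u_{xx}$, and $z$ are odd and $2\pi$-periodic, so they vanish at $0$ and $\pi$. So does $G$, because $\int_0^\pi f=1$ for all $\zeta$. Let $w:=-\partial_\zeta\log f$, which differs from $v_\zeta$ by a function of $\zeta$ alone. Then
\begin{equation}\label{eq:basic}
f_x=-uf,\qquad w_x=z,\qquad G_x=f_\zeta=-wf .
\end{equation}
Differentiating~\eqref{eq:HJB} once and twice in $\zeta$ gives $\mathcal Lv_\zeta=-\cos x$ and $\mathcal Lv_{\zeta\zeta}=-z^2$. Hence
\begin{equation}\label{eq:linearized}
\mathcal Lw=c_1-\cos x,\qquad \mathcal Lw_\zeta=c_2-z^2,
\end{equation}
where $c_1$ and $c_2$ do not depend on $x$.

At $\zeta=0$ we have $v=0$, $f=1/\pi$, and $v_\zeta=-\cos x/(1+\lambda)$. Thus $A(0)=0$ and $A'(0)=-\int_0^\pi wf\cos x\,dx=1/(2+2\lambda)$. In the original variables,
\begin{equation}\label{eq:F-properties}
F_\kappa(0)=0,\qquad F_\kappa'(0)=\kappa/\kappa_c .
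\end{equation}

\section{The second derivative and comparison with the sine}\label{sec:shape}

\subsection{The second derivative}

We first express $A''$ in terms of $z$ and $G$. Integrating by parts against the primitive of a centered function, as we do here, is a familiar device in the covariance identities of Stein's method (see, e.g.,~\cite{ERS}).

\begin{lemma}[Formula for $A''$]\label{lem:second-deriv}
For every $\zeta$,
\begin{equation}\label{eq:second-deriv}
A''(\zeta)=\int_0^\pi\Bigl(3z^2+2\lambda\,\frac{zG}{f}\Bigr)G_x\,dx .
\end{equation}
\end{lemma}
\begin{proof}
Write $\av h:=\int_0^\pi hf\,dx$. Since $f\mathcal Lh=-(fh_x)_x+\lambda fh$, smooth even functions $g,h$ on $\T$ satisfy
\begin{equation}\label{eq:symmetric}
\av{g\,\mathcal Lh}=\av{g_xh_x+\lambda gh}=\av{h\,\mathcal Lg}.
\end{equation}
The functions $f_\zeta=-wf$ and $f_{\zeta\zeta}=(w^2-w_\zeta)f$ have integral zero, so $\av w=\av{w^2-w_\zeta}=0$. The constants in~\eqref{eq:linearized} therefore drop out of the following computation:
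\begin{equation}\label{eq:moments}
\begin{aligned}
A''&=\av{(w^2-w_\zeta)\cos x}=\av{(w_\zeta-w^2)\,\mathcal Lw}=\av{w\,\mathcal Lw_\zeta}-\av{w^2\mathcal Lw}\\
&=-\av{wz^2}-\av{2wz^2+\lambda w^3}=-3\av{wz^2}-\lambda\av{w^3}.
\end{aligned}
\end{equation}
By~\eqref{eq:basic}, this says that $A''=\int_0^\pi(3z^2+\lambda w^2)G_x\,dx$. Finally, since $G(0)=G(\pi)=0$ and $w=-G_x/f$,
\[
\int_0^\pi w^2G_x\,dx=-2\int_0^\pi wzG\,dx=2\int_0^\pi\frac{zG}{f}\,G_x\,dx .\qedhere
\]
\end{proof}

\subsection{Shape estimates}

Fix $\zeta>0$ and set $y:=fz$. The functions $u,z,y,G$ vanish at $0$ and $\pi$, and satisfy
\begin{subequations}\label{eq:system}
\begin{align}
-u_{xx}+uu_x+\lambda u&=\zeta\sin x,\label{eq:u}\\
-z_{xx}+uz_x+(\lambda+u_x)z&=\sin x,\label{eq:z}\\
-y_{xx}-uy_x+\lambda y&=f\sin x,\label{eq:y}\\
-G_{xx}-uG_x&=y.\label{eq:G}
\end{align}
\end{subequations}
Indeed, \eqref{eq:u} is the $x$-derivative of~\eqref{eq:HJB}, and~\eqref{eq:z} is the $\zeta$-derivative of~\eqref{eq:u}. From $y_x=f(z_x-uz)$ we get $y_{xx}+uy_x=f(z_x-uz)_x$, so~\eqref{eq:y} is~\eqref{eq:z} multiplied by $f$. Differentiating $G_x=-wf$ in $x$ gives~\eqref{eq:G}.

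The next lemma applies to equations of this form. Part~(a) is the maximum principle, and part~(b) is a Wronskian argument in the tradition of Sturm (cf.~\cite[Ch.~XI]{Hartman}).

\begin{lemma}[Comparison with the sine]\label{lem:comparison}
Let $p,q,r\in C([0,\pi])$, with $r>0$ on $(0,\pi)$, and let $h\in C^2([0,\pi])$ solve
\[
-h_{xx}+ph_x+qh=r,\qquad h(0)=h(\pi)=0 .
\]
The following statements hold on $(0,\pi)$.
\begin{enumerate}
\item[\textup{(a)}] If $q\geq0$, then $h>0$.
\item[\textup{(b)}] Suppose that $h>0$, with no sign condition on $q$. If $r/\sin x$ and $-(q+p\cot x)$ are both nondecreasing, then so is $h/\sin x$. If they are both nonincreasing, then so is $h/\sin x$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Otherwise $h$ has a nonpositive interior minimum, at which $-h_{xx}+ph_x+qh\leq0<r$.

(b) The reflection $x\mapsto\pi-x$ changes the signs of both $p$ and $\cot x$, so it exchanges the two statements. We prove the first. Let
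\[
W:=h_x\sin x-h\cos x=\sin^2x\,\Bigl(\frac{h}{\sin x}\Bigr)_x,\qquad \rho(x):=\exp\Bigl(-\int_0^xp\Bigr).
\]
Then $W(0)=W(\pi)=0$ and $W_x=(h_{xx}+h)\sin x$. Substituting the equation, we find
\[
(\rho W)_x=(\rho h\sin x)\,Q,\qquad Q:=1+q+p\cot x-\frac{r/\sin x}{h/\sin x}.
\]
Suppose that $W<0$ somewhere, and let $I$ be a component of $\{W<0\}$. On $I$, the positive function $h/\sin x$ decreases, so $Q$ is nonincreasing. However, $\rho W$ is negative in $I$ and zero at both ends. By the mean value theorem, $Q$ is negative at some point of $I$ and positive at a later one. This contradiction shows that $W\geq0$.
\end{proof}

Applying part~(a) to~\eqref{eq:u}, \eqref{eq:y}, and~\eqref{eq:G} in turn, and recalling that $z=y/f$, we obtain
\begin{equation}\label{eq:positive}
u>0,\qquad y>0,\qquad z>0,\qquad G>0\qquad\text{on }(0,\pi).
\end{equation}
To apply part~(b), we need two facts about the coefficients in~\eqref{eq:system}. The identity~\eqref{eq:wronskian} in the next proof is a form, free of denominators, of the first-order system in~\cite[Lem.~3.2]{Munoz}. In this form it needs no separate analysis at the endpoints.

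\begin{lemma}[Concavity of $u$]\label{lem:u-shape}
The functions $u_x$ and $u\cot x$ are nonincreasing on $(0,\pi)$.
\end{lemma}
\begin{proof}
Let $W:=u_x\sin x-u\cos x$. Equation~\eqref{eq:u} expresses $\zeta\sin x$ in terms of $u$, and its derivative is $\zeta\cos x=-u_{xxx}+uu_{xx}+u_x^2+\lambda u_x$. Hence
\begin{equation}\label{eq:wronskian}
\zeta W=uu_{xxx}-(u_x+u^2)u_{xx},\qquad W_x=(u_{xx}+u)\sin x .
\end{equation}
Suppose that $(a,b)$ is a component of $\{x\in(0,\pi):u_{xx}>0\}$. Then $u_{xx}(a)=u_{xx}(b)=0$, even if $a=0$ or $b=\pi$, and $u_{xxx}(a)\geq0\geq u_{xxx}(b)$. Since $u\geq0$, the first identity in~\eqref{eq:wronskian} gives $W(a)\geq0\geq W(b)$, while the second gives $W(a)<W(b)$. So no such component exists, and $u$ is concave on $[0,\pi]$.

The tangent line to $u$ at $x$ is consequently nonnegative on $[0,\pi]$. Evaluating it at the point $x-\sin x\cos x\in[0,\pi]$ yields
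\[
0\leq u-u_x\sin x\cos x=-\sin^2x\,(u\cot x)_x .\qedhere
\]
\end{proof}

\begin{lemma}[Monotonicity of the quotient]\label{lem:quotient}
On $(0,\pi)$, the function $z/\sin x$ is nondecreasing, and the functions $y/\sin x$ and $G/\sin x$ are nonincreasing. In particular, $R=z/G$ is positive and nondecreasing.
\end{lemma}
\begin{proof}
By~\eqref{eq:positive}, we may apply Lemma~\ref{lem:comparison}(b) to~\eqref{eq:z}, \eqref{eq:y}, and~\eqref{eq:G}. The data are as follows:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
h&-(q+p\cot x)&r/\sin x&\text{direction}\\ \hline
z&-\lambda-u_x-u\cot x&1&\text{nondecreasing}\\
y&u\cot x-\lambda&f&\text{nonincreasing}\\
G&u\cot x&y/\sin x&\text{nonincreasing}
\end{array}
\]
Each entry of the second column is monotone in the stated direction by Lemma~\ref{lem:u-shape}. In the third column, $f$ decreases because $f_x=-uf<0$, and the monotonicity of $y/\sin x$ is the conclusion of the second row.
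\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of part \textup{(i)}]
Fix $\zeta>0$ and set $\Theta:=R^2+2\lambda R/(3f)$ on $(0,\pi)$. Substituting $z=RG$ in~\eqref{eq:second-deriv} gives $A''=\int_0^\pi\Theta\,(G^3)_x\,dx$. The product
\[
\Theta G^3=z^2G+\frac{2\lambda}{3}\,\frac{zG^2}{f}
\]
is smooth on $[0,\pi]$ and vanishes at both ends. We may therefore integrate by parts to get $A''=-\int_0^\pi G^3\Theta_x\,dx$, which is~\eqref{eq:key}. By~\eqref{eq:positive} and Lemma~\ref{lem:quotient}, we have $G>0$ and
\[
\Theta_x=2RR_x+\frac{2\lambda}{3f}\,(R_x+uR)>0\qquad\text{on }(0,\pi).
\]
Hence $A''(\zeta)<0$. Since $F_\kappa(\gamma)=\kappa A(4\gamma/\sigma^4)$, part~(i) follows.
\end{proof}

\begin{proof}[Proof of part \textup{(ii)}]
We have $F_\kappa=\kappa F_1$, so~\eqref{eq:fixed-point} holds exactly when $\gamma>0$ and $m(\gamma)=1/\kappa$, where
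\[
m(\gamma):=\frac{F_1(\gamma)}{\gamma}=\int_0^1F_1'(t\gamma)\,dt .
\]
Part~(i) gives $m'<0$ on $(0,\infty)$. Moreover, $m(0^+)=1/\kappa_c$ by~\eqref{eq:F-properties}, and $m(\gamma)\to0$ as $\gamma\to\infty$ because $|F_1|\leq1$. Thus $m$ is a smooth decreasing diffeomorphism of $(0,\infty)$ onto $(0,1/\kappa_c)$.

It follows that~\eqref{eq:fixed-point} has no solution if $\kappa\leq\kappa_c$, and has the single solution $\gamma_*(\kappa)=m^{-1}(1/\kappa)$ if $\kappa>\kappa_c$. This solution is smooth in $\kappa$ and tends to $0$ as $\kappa\downarrow\kappa_c$. By Proposition~\ref{prop:smooth}, the density of $\mu^\gamma$ is a smooth $C^\infty(\T)$-valued function of $\gamma\geq0$, equal to $1/(2\pi)$ at $\gamma=0$. The assertions about $\mu_\kappa=\mu^{\gamma_*(\kappa)}$ follow by composition.
\end{proof}

\begin{remark}[The ergodic game]\label{rem:ergodic}
Munoz anticipated that the method of~\cite{Munoz} would extend to the ergodic game of~\cite{CC}. For the present proof, the extension takes only a few lines. In that game $\sigma^2=2$, the fixed-point equation is $\zeta=\kappa A(\zeta)$, and~\eqref{eq:HJB} is replaced by
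\[
-v_{xx}+\tfrac12v_x^2+E(\zeta)=-\zeta\cos x,\qquad v(0)=0 .
\]
Equivalently, $e^{-v/2}$ is the ground state of $-2\partial_{xx}-\zeta\cos x$ on $\T$, with eigenvalue $E(\zeta)$. This eigenvalue is simple, so $v$ is unique and even, and $(v,E)$ is smooth in $\zeta$ by perturbation theory~\cite[Ch.~VII]{Kato}.

The derivatives of $E$ are absorbed by the constants in~\eqref{eq:linearized}. Hence Section~\ref{sec:shape} and~\eqref{eq:key} hold verbatim with $\lambda=0$, and for $\zeta>0$ they give $A''(\zeta)<0$ unless $R$ is constant. If $R$ were constant, then $z/\sin x=RG/\sin x$ would be constant by Lemma~\ref{lem:quotient}, and so $u_x+u\cot x$ would be constant by~\eqref{eq:z}. Both summands are nonincreasing, so $u_x$ would be constant and $u\equiv0$, contradicting~\eqref{eq:positive}. Finally, at $\zeta=0$ we have $w=-\cos x$, so $A'(0)=1/2$. Theorem~\ref{thm:main} therefore holds for the ergodic game, with $\kappa_c=2$.
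\end{remark}

\end{document}
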